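\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\vertiii}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
    \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\supp}{\operatorname{supp}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bilinear Kakeya-Nikodym estimates]
{An elementary proof of the bilinear Kakeya-Nikodym estimates on compact Riemannian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bilinear eigenfunction estimates of Miao, Sogge, Xi and
Yang~\cite{MSXY}. It works directly with the eigenvalue equation and uses no parametrix,
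pseudodifferential calculus or dyadic decomposition. It also removes the $\eps$-loss and lets
both eigenfunctions be measured in the same tube, which answers two questions from \cite{MSXY}.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth compact Riemannian surface $(M,g)$ without boundary, and write $e_\ld$ for a
solution of $-\Delta_g e_\ld=\ld^2e_\ld$. Sogge \cite{So88} showed that
$\|e_\ld\|_{L^4(M)}\le C\ld^{\frac18}\|e_\ld\|_{L^2(M)}$, and Burq, G\'erard and Tzvetkov
\cite{BGT} extended this to the bilinear bound
\begin{equation}\label{eq:BGT}
\|e_\ld e_\mu\|_{L^2(M)}\le C\ld^{\frac14}\|e_\ld\|_{L^2(M)}\|e_\mu\|_{L^2(M)},
\qquad 0<\ld\le\mu .
\end{equation}
Both bounds are saturated on $\mathbb S^2$ by the harmonics $(x_1+ix_2)^k$, whose mass lies near a
great circle.

Bourgain \cite{Bo} and Sogge \cite{So11} found that, on any surface, the $L^4$ bound can be
saturated only through such concentration. Let $\varPi$ be the set of geodesic segments of length
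one, let $T_r(\gamma)=\{x:d_g(x,\gamma)<r\}$, and put
\[
\vertiii{f}_{KN(\ld,\eps)}=\Bigl(\sup_{\gamma\in\varPi}\ld^{\frac12-\eps}
\int_{T_{\ld^{-1/2+\eps}}(\gamma)}|f|^2\,dV\Bigr)^{\frac12}.
\]
For $0<\eps\le\frac12$, Blair and Sogge \cite{BS15} proved
\begin{equation}\label{eq:BS}
\|e_\ld\|_{L^4(M)}^2\le C_\eps\ld^{\frac\eps2}\|e_\ld\|_{L^2(M)}\vertiii{e_\ld}_{KN(\ld,\eps)},
\end{equation}
and in \cite{BS17} they reached $\eps=0$ at the cost of a power of $\log\ld$. The main theorem of
Miao, Sogge, Xi and Yang \cite[Theorem 1.1]{MSXY} states that, for $0<\ld\le\mu$ and
$0<\eps\le\frac12$,
\begin{align}
\|e_\ld e_\mu\|_{L^2(M)}&\le C_\eps\ld^{\frac\eps2}\|e_\mu\|_{L^2(M)}
\vertiii{e_\ld}_{KN(\ld,\eps)},\label{eq:M1}\\
\|e_\ld e_\mu\|_{L^2(M)}&\le C_\eps\ld^{\frac\eps2}\|e_\ld\|_{L^2(M)}
\vertiii{e_\mu}_{KN(\ld,\eps)}.\label{eq:M2}
\end{align}
Their proof starts from the parametrix for spectral projectors. It then uses two layers of
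microlocal cutoffs of type $(\frac12+\eps,\frac12-\eps)$, an orthogonality lemma for products, the
bound \eqref{eq:BGT} for projectors, and a bilinear form of H\"ormander's theorem \cite{Ho} at each
dyadic angle.

Our purpose is to prove \eqref{eq:M1} and \eqref{eq:M2} without any of these tools. The two
estimates come out together, in the following stronger form.

\begin{theorem}\label{thm:main}
There is a constant $C=C(M,g)$ with the following property. If $0<\ld\le\mu$,
$0\le\eps\le\frac12$, $\theta=\ld^{-\frac12+\eps}$, and $e_\ld$, $e_\mu$ are $L^2$-normalized
eigenfunctions, then
\begin{equation}\label{eq:main}
\|e_\ld e_\mu\|_{L^2(M)}\le C\ld^{\frac14}\sup_{\gamma\in\varPi}\,
\min\bigl\{\|e_\ld\|_{L^2(T_\theta(\gamma))},\ \|e_\mu\|_{L^2(T_\theta(\gamma))}\bigr\}.
\end{equation}
In particular \eqref{eq:M1} and \eqref{eq:M2} hold for $0\le\eps\le\frac12$, with a constant
independent of $\eps$.
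\end{theorem}

The last assertion follows from \eqref{eq:main} because
$\ld^{\eps/2}\vertiii{f}_{KN(\ld,\eps)}=\ld^{1/4}\sup_\gamma\|f\|_{L^2(T_\theta(\gamma))}$.
The case $\eps=0$ was left open in \cite[Remark 5.3]{MSXY}, and for \eqref{eq:BS} in \cite{BS15}.
Bounding the minimum by the geometric mean gives the single-tube inequality proposed in
\cite[Remark 2.3]{MSXY}.

The proof has two steps. The main one shows that in $\int|e_\ld|^2|e_\mu|^2$ each factor may be
replaced by its average over balls of radius about $\ld^{-1/2}$. This is a trace inequality for
$e_\ld\otimes e_\mu$ on the diagonal of $M\times M$. We prove it by treating the two points as
particles of masses $\ld$ and $\mu$ and separating their center of mass. The other step bounds the
averaged integral, using the fact that phase space mass is transported along geodesics.

The scheme of passing to local masses and then to tubes goes back to the $L^4$ argument of Fefferman
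\cite{Fe} and C\'ordoba \cite{Co}. The closest recent instance is due to Qian \cite{Qi}, who also
keeps products of local masses at scale $\ld^{-1/2}$ and integrates one along the rays of the other.
That work treats one frequency in dimensions at least three, by a Whitney decomposition and
induction on scales, with a $\ld^\eps$ loss. The use of weighted $L^2$ estimates in this problem was
suggested by Gao, Miao and Xi \cite{GMX} and carried out in higher dimensions by Liu and Xi
\cite{LX}, who, like Gao, Wu and Xi \cite{GWX}, rely on refined decoupling.

Our transport step is a version of a known principle: Mizohata--Takeuchi bounds hold for weights
that are constant at the scale of wave packets (see \cite{CIW,BGNO} for such bounds and for the
phase space approach to them). We derive it with a wave packet transform, in the manner of
C\'ordoba--Fefferman \cite{CF} and Tataru \cite{Ta}. In the trace step, the use of a tensor product
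is familiar from bilinear virial identities \cite{PV}, and the proof of Lemma~\ref{lem:radial} is a
Kato smoothing argument \cite{Ka}. We have not seen the trace inequality itself, or this way of
proving it, elsewhere.

Section 2 fixes coordinates and makes two easy reductions. Section 3 contains the transport step
and deduces Theorem~\ref{thm:main} from the trace inequality, which is proved in Section 4.

\section{Local averages of eigenfunctions}

\subsection{Basic notions}
We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $(M,g)$. All Fourier transforms are
unitary.

Every point of $M$ has smooth isothermal coordinates, in which $g=n(x)|dx|^2$ (see \cite{Ch}). In
them an eigenfunction $e$ of frequency $\nu$ satisfies
\begin{equation}\label{eq:helm}
\Delta e+\nu^2n\,e=0,
\end{equation}
where $\Delta$ is the Euclidean Laplacian. By dilating and shrinking the charts, we obtain finitely
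many coordinate discs $D$ such that the concentric discs $\frac12D$ cover $M$ and
\begin{equation}\label{eq:chart}
\tfrac12\le n\le1,\qquad \tfrac12|x-y|\le d_g(x,y)\le|x-y|<\ell:=\min\{1,\operatorname{inj}M\}
\qquad\text{on }D.
\end{equation}
We may assume that $n|_D$ is the restriction of a smooth function $n:\R^2\to[\frac12,1]$ that is
constant outside a compact set. For each disc we fix a real $\chi\in C_0^\infty(D)$ equal to one on
$\frac34D$.

We use the interior elliptic estimate in the form
\begin{equation}\label{eq:elliptic}
|\nu^{-|\alpha|}\partial^\alpha e(x)|^2\lesssim\nu^2\int_{|y-x|<1/\nu}|e(y)|^2\,dy,
\qquad|\alpha|\le2,\quad\nu\ge1,
\end{equation}
valid when the domain of integration lies in $D$. After rescaling \eqref{eq:helm} to the unit disc,
this is interior $H^4$ regularity \cite[\S6.3.1]{Ev} followed by Sobolev embedding.

Let $B(x,r)$ denote a geodesic ball. For small $r$ its area is comparable to $r^2$, and we define
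the symmetric, positivity preserving operator
\[
A_rf(x)=r^{-2}\int_{B(x,r)}f\,dV .
\]
For $f\ge0$, $\gamma\in\varPi$ and small $r,h>0$ we have
\begin{gather}
\int_\gamma A_rf\,ds\lesssim r^{-1}\int_{T_r(\gamma)}f\,dV,\qquad
\int_{T_{2r}(\gamma)}A_rf\,dV\lesssim\int_{T_{3r}(\gamma)}f\,dV,\label{eq:tube}\\
A_rf\lesssim A_{2r}A_hf\qquad\text{if }h\le3r.\label{eq:compose}
\end{gather}
All three follow from Fubini's theorem. For the first, $\gamma$ is a union of $O(1)$ minimizing
arcs, so it spends time $O(r)$ in any ball of radius $r$. For the last, $B(x,2r)\cap B(y,h)$
contains $B(y,h/3)$ whenever $d_g(x,y)<r$.

\subsection{Preliminary reductions}
Without normalization, the minimum in \eqref{eq:main} becomes
\[
\min\bigl\{\|e_\mu\|_{L^2(M)}\|e_\ld\|_{L^2(T_\theta(\gamma))},\
\|e_\ld\|_{L^2(M)}\|e_\mu\|_{L^2(T_\theta(\gamma))}\bigr\}.
\]
This does not increase when either eigenfunction is replaced by its real or imaginary part. So we
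may assume that $u=e_\ld$ and $v=e_\mu$ are real and normalized.

Let $\ld_0\ge1$ be a large constant, and suppose that $\ld\le\ld_0$. Cover $M$ by $O(1)$ balls $B$
of radius $\frac12\ld_0^{-1/2}$. Interior regularity gives
$\int_Bu^2v^2\lesssim\int_{2B}u^2\int_{2B}v^2$. Each factor is at most one, so the product is at
most the smaller factor. Moreover $2B\subset T_\theta(\gamma)$ for any $\gamma$ through the center
of $B$. Since the positive frequencies are bounded away from zero, \eqref{eq:main} follows.

From now on $\ld\ge\ld_0$. The right side of \eqref{eq:main} then increases with $\eps$, so we take
$\eps=0$. We set
\[
\delta=\tfrac13\ld^{-\frac12}.
\]

\section{Proof of the main theorem I: Transport along geodesics}

\begin{lemma}\label{lem:transport}
Let $e$ be a real normalized eigenfunction of frequency $\nu\ge\ld_0$, and let $h=\nu^{-1/2}$. Then
for every continuous $W\ge0$ on $M$,
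\[
\int_MW\,A_h(e^2)\,dV\lesssim\sup_{\gamma\in\varPi}\int_\gamma W\,ds .
\]
\end{lemma}

\begin{proof}
It suffices to bound the integral over one disc $\frac12D$. Fix a real $\beta\in C_0^\infty(\R^2)$
equal to one for $|z|\le2$, and put
\[
f(x,z)=e(x+hz),\qquad F(x,z)=\chi(x)\beta(z)f(x,z).
\]
Let $U(x,\zeta)$ be the Fourier transform of $F$ in $z$. Write $a=1/n$, let
$p(x,\zeta)=a(x)^{1/2}|\zeta|$ be the length of the covector $\zeta$, and let
$H=\nabla_\zeta p\cdot\nabla_x-\nabla_xp\cdot\nabla_\zeta$. We claim that the density
$E=h^2p^2|U|^2$ satisfies
\begin{equation}\label{eq:E}
A_h(e^2)(x)\lesssim\int E(x,\zeta)\,d\zeta\quad\text{on }\tfrac12D,
\qquad\iint|HE|\,dx\,d\zeta\lesssim1.
\end{equation}

By \eqref{eq:helm},
\begin{equation}\label{eq:f}
a(x+hz)\Delta_zf+h^{-2}f=0 .
\end{equation}
Hence, for $x\in\frac12D$, Plancherel's theorem and an integration by parts give
\[
\int E\,d\zeta\ge h^2\int|\nabla_z(\beta f)|^2dz
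=h^2\int\bigl(|\nabla\beta|^2f^2-\beta^2f\Delta_zf\bigr)dz\ge\frac12\int\beta^2f^2\,dz .
\]
In view of \eqref{eq:chart}, this proves the first part of \eqref{eq:E}.

For the second part, let $O(1)$ denote any function with $L^2(dx\,dz)$ norm $\lesssim1$. Since
$\|\nabla_ge\|_{L^2(M)}=h^{-2}$, the functions $f$, $h\nabla_zf$ and $h^2\Delta_zf$ are $O(1)$ on
$\supp\chi\times\supp\beta$. Using $h\nabla_xf=\nabla_zf$ and the product rule, we find
\begin{align*}
h\nabla_x\cdot\nabla_zF&=\chi\beta\Delta_zf+\chi\nabla\beta\cdot\nabla_zf+O(1),\\
\Delta_zF&=\chi\beta\Delta_zf+2\chi\nabla\beta\cdot\nabla_zf+O(1),\\
h\Delta_z(z_jF)&=hz_j\chi\beta\Delta_zf+O(1).
\end{align*}
The first two lines give $\chi\beta\Delta_zf=(2h\nabla_x\cdot\nabla_z-\Delta_z)F+O(1)$. Now multiply
\eqref{eq:f} by $\chi\beta$ and replace $a(x+hz)$ by $a(x)+hz\cdot\nabla a(x)$, which costs $O(1)$.
We obtain
\[
a(x)(2h\nabla_x\cdot\nabla_z-\Delta_z)F+h\Delta_z\bigl((z\cdot\nabla a(x))F\bigr)+h^{-2}F=O(1).
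\]
Since $2pH=2a\,\zeta\cdot\nabla_x-|\zeta|^2\nabla a\cdot\nabla_\zeta$, the Fourier transform of this
equation is
\[
2ihp\,HU+(p^2+h^{-2})U=R,\qquad\|R\|_2\lesssim1.
\]
Multiply by $hp\overline U$ and take imaginary parts. As $Hp=0$, the result is
$HE=hp\operatorname{Im}(\overline UR)$. Therefore
$\|HE\|_1\le\|hpU\|_2\|R\|_2\lesssim\|h\nabla_zF\|_2\lesssim1$, and \eqref{eq:E} is proved.

Extend $E$ by zero to $T^*M\setminus0$, and regard $W$ as a function there too. The field $H$
generates the unit speed geodesic flow $\Phi_t$, which preserves the measure $dx\,d\zeta$. By
\eqref{eq:chart}, a geodesic starting in $D$ is outside $D$ at time $\ell\le1$. Thus
$E\le\int_0^1|HE|\circ\Phi_t\,dt$, and so
\[
\int_{T^*M}WE\le\int_{T^*M}|HE|\,\Bigl(\int_0^1W\circ\Phi_{-t}\,dt\Bigr)
\le\|HE\|_1\sup_{\gamma\in\varPi}\int_\gamma W\,ds .
\]
The lemma now follows from \eqref{eq:E}.
\end{proof}

The other ingredient is the trace inequality, which we prove in Section 4.

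\begin{proposition}\label{prop:trace}
With $u$, $v$ and $\delta$ as in Section 2,
\[
\int_Mu^2v^2\,dV\lesssim\int_MA_\delta(u^2)\,A_\delta(v^2)\,dV .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $W=\min\{A_\delta(u^2),A_\delta(v^2)\}$. By Proposition~\ref{prop:trace},
\[
\int_Mu^2v^2\,dV\lesssim\int_MW\,A_\delta(u^2)\,dV+\int_MW\,A_\delta(v^2)\,dV .
\]
Let $e$ be $u$ or $v$, and let $h$ be $\ld^{-1/2}$ or $\mu^{-1/2}$ accordingly. In both cases
$h\le3\delta$. By \eqref{eq:compose}, Lemma~\ref{lem:transport} and the first part of
\eqref{eq:tube},
\[
\int_MW\,A_\delta(e^2)\,dV\lesssim\int_M(A_{2\delta}W)\,A_h(e^2)\,dV
\lesssim\delta^{-1}\sup_{\gamma\in\varPi}\int_{T_{2\delta}(\gamma)}W\,dV .
\]
By the second part of \eqref{eq:tube}, the last integral is at most a constant times the smaller of
$\int_{T_{3\delta}(\gamma)}u^2\,dV$ and $\int_{T_{3\delta}(\gamma)}v^2\,dV$. Since
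$3\delta=\ld^{-1/2}$, this is \eqref{eq:main}.
\end{proof}

\section{Proof of the main theorem II: A bilinear trace estimate}

\subsection{Two lemmas on $\R^2\times\R^2$}
We use variables $(x,z)$, with dual variables $(\xi,\zeta)$. For $F\in C_0^\infty(\R^4)$, scalar or
vector valued, define
\[
[F]^2=\int_0^\infty\!\!\int_{\R^2}\Bigl(\int_{|\zeta|=\rho}|\widehat F(\xi,\zeta)|\,ds\Bigr)^2
d\xi\,d\rho,
\]
where $ds$ is arclength. Restricting to $z=0$ amounts to integrating in $\zeta$. The first lemma
handles the radial integration and the second the angular one. The constants in both are absolute.

\begin{lemma}\label{lem:radial}
Let $L=c_0\Delta_x+m(x)$, with $c_0>0$ and $m$ real, smooth and bounded. If
$J,G,G_1,G_2\in C_0^\infty(\R^4)$ satisfy
$(\Delta_z+L)J=G+\partial_{z_1}G_1+\partial_{z_2}G_2$, then
\[
\|J(\cdot,0)\|_{L^2(\R^2)}\lesssim[J]+[G_1]+[G_2]+\|G\|_2 .
\]
\end{lemma}

\begin{proof}
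Let $\Sigma_\rho J(x)$ be the integral over $|\zeta|=\rho$ of the Fourier transform of $J(x,\cdot)$.
Then
\[
2\pi J(\cdot,0)=\int_0^\infty\Sigma_\rho J\,d\rho,\qquad
(L-\rho^2)\Sigma_\rho J=\Sigma_\rho(G+\partial_{z_1}G_1+\partial_{z_2}G_2).
\]
Put $\Lambda_\rho=I+i(1+\rho)^{-1}(L-\rho^2)$. Using Plancherel's theorem in $x$, and the
Cauchy--Schwarz inequality on the circle for the term $G$, we get
\begin{equation}\label{eq:K1}
\int_0^\infty\|\Lambda_\rho\Sigma_\rho J\|_2^2\,d\rho\lesssim[J]^2+[G_1]^2+[G_2]^2+\|G\|_2^2 .
\end{equation}
For $\tau\in\R$ and $\rho\ge1$ we have
$(1+\rho)^{-1}|\tau-\rho^2|\ge\frac12\bigl|\rho-\sqrt{\max\{\tau,0\}}\bigr|$, so
\[
\int_0^\infty\frac{d\rho}{1+(1+\rho)^{-2}(\tau-\rho^2)^2}\le1+2\pi .
\]
As $L$ is self-adjoint on $L^2(\R^2)$ with domain $H^2(\R^2)$, the spectral theorem gives
\begin{equation}\label{eq:K2}
\int_0^\infty\|(\Lambda_\rho^*)^{-1}k\|_2^2\,d\rho\le(1+2\pi)\|k\|_2^2,\qquad k\in L^2(\R^2).
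\end{equation}
Finally, write
$2\pi\langle J(\cdot,0),k\rangle
=\int_0^\infty\langle\Lambda_\rho\Sigma_\rho J,(\Lambda_\rho^*)^{-1}k\rangle\,d\rho$
and apply the Cauchy--Schwarz inequality with \eqref{eq:K1} and \eqref{eq:K2}.
\end{proof}

\begin{lemma}\label{lem:angular}
Let $S=c_1\nabla_x+c_2\nabla_z$ with $c_1,c_2\in\R$, and let $K=\nabla_z\cdot S$. For scalar
$F\in C_0^\infty(\R^4)$,
\[
[SF]^2\le3\pi\bigl(\|F\|_2\|SF\|_2+\|KF\|_2\|SKF\|_2\bigr).
\]
\end{lemma}

\begin{proof}
Fix $\xi$ and $\rho$. On the circle $|\zeta|=\rho$ put $\sigma=c_1\xi+c_2\zeta$ and
$b=\zeta\cdot\sigma=c_1\xi\cdot\zeta+c_2\rho^2$. The tangential and normal components of $\sigma$
are $db/ds$ and $b/\rho$. Since the circle splits into two arcs on which $b$ is monotone,
\[
\int\frac{|\sigma|}{1+b^2}\,ds\le\int\frac{|db/ds|}{1+b^2}\,ds
+\frac1\rho\int\frac{|b|}{1+b^2}\,ds\le2\pi+\pi .
\]
By the Cauchy--Schwarz inequality,
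$\bigl(\int|\sigma||\widehat F|\,ds\bigr)^2\le3\pi\int|\sigma|(1+b^2)|\widehat F|^2\,ds$.
Integrate in $\xi$ and $\rho$, and use Cauchy--Schwarz once more with Plancherel's theorem.
\end{proof}

\subsection{Proof of Proposition \ref{prop:trace}}
Lemma~\ref{lem:angular} controls $SF$ rather than $F$, so we first replace $uv$ by an expression
with one derivative. Testing the equations for $u$ and $v$ against $uv^2$ and $u^2v$ gives
\begin{align*}
\ld^2\int_Mu^2v^2&=\int_Mv^2|\nabla_gu|^2+2\int_Muv\langle\nabla_gu,\nabla_gv\rangle,\\
\mu^2\int_Mu^2v^2&=\int_Mu^2|\nabla_gv|^2+2\int_Muv\langle\nabla_gu,\nabla_gv\rangle .
\end{align*}
Divide these by $\ld(\ld+\mu)$ and $\mu(\ld+\mu)$ respectively, and add. The cross term acquires the
factor $(\ld\mu)^{-1}$, while the other two acquire factors at most $\ld^{-2}$ and $\mu^{-2}$.
Hence
\begin{equation}\label{eq:current}
\int_Mu^2v^2\,dV\le\int_M\bigl|\ld^{-1}v\nabla_gu+\mu^{-1}u\nabla_gv\bigr|^2\,dV .
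\end{equation}
We shall bound the part of the right side that comes from one disc $\frac12D$.

\medskip\noindent
{\bf Separating the center of mass.} Define
\[
x_+=x+\ld^{-\frac12}z,\qquad x_-=x-\ld^{\frac12}\mu^{-1}z,\qquad w(x,z)=u(x_+)v(x_-),
\]
so that $\ld x_++\mu x_-=(\ld+\mu)x$. In the coordinates $(x_+,x_-)$, let $P=\ld^{-1}\nabla_{x_+}$
and $Q=\mu^{-1}\nabla_{x_-}$. The chain rule and \eqref{eq:helm} give
\begin{equation}\label{eq:chain}
\begin{gathered}
\nabla_x=\ld P+\mu Q,\qquad\nabla_z=\ld^{\frac12}(P-Q),\\
P\cdot Pw=-n(x_+)w,\qquad Q\cdot Qw=-n(x_-)w .
\end{gathered}
\end{equation}
We apply the two lemmas with
\[
L=\frac{\Delta_x+(\ld+\mu)^2n(x)}{\mu},\qquad
S=P+Q=\frac{2}{\ld+\mu}\nabla_x+\frac{\mu-\ld}{\ld+\mu}\,\ld^{-\frac12}\nabla_z .
\]
By \eqref{eq:chain} we have
$\Delta_z+\mu^{-1}\Delta_x=\frac{\ld+\mu}{\mu}(\ld P\cdot P+\mu Q\cdot Q)$ and
$K=\ld^{1/2}(P\cdot P-Q\cdot Q)$. Thus $w$ solves the two equations
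\begin{align}
(\Delta_z+L)w&=r_1w,&
r_1&=\tfrac{\ld+\mu}{\mu}\bigl((\ld+\mu)n(x)-\ld n(x_+)-\mu n(x_-)\bigr),\label{eq:w1}\\
Kw&=r_2w,& r_2&=\ld^{\frac12}\bigl(n(x_-)-n(x_+)\bigr).\label{eq:w2}
\end{align}
The key point is that, for $|z|\le1$, the functions $r_1,r_2$ and each of their derivatives in
$(x,z)$ are bounded uniformly in $\ld\le\mu$. This follows from Taylor's formula at $x$ with
integral remainder. For $r_2$ we use $|x_\pm-x|\le\ld^{-1/2}|z|$. In $r_1$ the terms of order zero
and one cancel, because $x$ is the center of mass, and the second order remainders carry the factors
$z_jz_k$ and $(\ld/\mu)z_jz_k$.

\medskip\noindent
{\bf Localization.} Let $\psi(x,z)=\chi(x)\phi(z)$, where $\phi\in C_0^\infty(\{|z|<\frac1{20}\})$
equals one near the origin. Set
\[
\mathcal N^2=\sum_{|\alpha|+|\alpha'|\le2}\iint_{\supp\psi}|P^\alpha Q^{\alpha'}w|^2\,dx\,dz .
\]
Call a smooth function $\eta(x,z)$ \emph{admissible} if it is supported in $\supp\psi$, and if it and
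each of its derivatives are bounded uniformly in $\ld,\mu$. Let $\mathcal O_k$ stand for any
combination of the $P^\alpha Q^{\alpha'}w$, $|\alpha|+|\alpha'|\le k$, with admissible coefficients.
If $\eta$ is admissible then so is $\ld^{1/2}S\eta$, by the formula for $S$. In particular
$S\mathcal O_k=\mathcal O_{k+1}$. Also $\|\mathcal O_2\|_2\lesssim\mathcal N$.

For admissible $\eta$, \eqref{eq:w2} and \eqref{eq:chain} give
\[
K(\eta w)=(r_2\eta+K\eta)w+\nabla_z\eta\cdot(P+Q)w+\ld^{\frac12}S\eta\cdot(P-Q)w=\mathcal O_1 .
\]
So Lemma~\ref{lem:angular} yields
\begin{equation}\label{eq:bracket}
[S(\eta w)]\lesssim\mathcal N .
\end{equation}
Next, by \eqref{eq:w1} and $\mu^{-1}\nabla_x=(\ld/\mu)P+Q$,
\[
(\Delta_z+L)(\psi w)=2\sum_{j=1}^2\partial_{z_j}(w\,\partial_{z_j}\psi)+\mathcal O_1 .
\]
The commutator $SL-LS$ is multiplication by $2(1+\ld/\mu)\nabla n(x)$. Therefore $J=S(\psi w)$
satisfies
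\[
(\Delta_z+L)J=2\sum_{j=1}^2\partial_{z_j}S(w\,\partial_{z_j}\psi)+\mathcal O_2 .
\]
Apply Lemma~\ref{lem:radial} to each component of $J$, and use \eqref{eq:bracket} with $\eta=\psi$
and $\eta=\partial_{z_j}\psi$. This gives $\|J(\cdot,0)\|_2\lesssim\mathcal N$. Since $\psi=1$ near
$\frac12D\times\{0\}$, we conclude that
\begin{equation}\label{eq:local}
\int_{\frac12D}\bigl|\ld^{-1}v\nabla u+\mu^{-1}u\nabla v\bigr|^2\,dx\lesssim\mathcal N^2 .
\end{equation}

It remains to estimate $\mathcal N$. We have $dx\,dz\le\ld\,dx_+dx_-$, and
$|x_+-x_-|\le\frac1{10}\ld^{-1/2}$ on $\supp\psi$. If $\ld_0$ is large, then
$\frac1{10}\ld^{-1/2}+\ld^{-1}+\mu^{-1}<\delta/2$. So \eqref{eq:elliptic}, applied to $u$ at $x_+$
and to $v$ at $x_-$, gives
\[
\mathcal N^2\lesssim\delta^{-2}\iint_{d_g(y,y')<\delta/2}u(y)^2v(y')^2\,dV(y)\,dV(y')
\lesssim\int_MA_\delta(u^2)\,A_\delta(v^2)\,dV .
\]
The last step holds because $B(y,\delta)\cap B(y',\delta)\supset B(y,\delta/2)$ when
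$d_g(y,y')<\delta/2$. Summing \eqref{eq:local} over the discs and using \eqref{eq:current} proves
Proposition~\ref{prop:trace}, and with it Theorem~\ref{thm:main}. \qed

\begin{remark}
The same scale appears in both steps for one reason. At distance $\nu^{-1/2}$ the quadratic Taylor
remainder of the metric contributes only a bounded error, so just the linear term needs attention.
In Lemma~\ref{lem:transport} that term completes the generator of the geodesic flow. In
\eqref{eq:w1} it cancels, whatever the ratio $\mu/\ld$. Since the angle between the two waves is
never decomposed, there is no sum over scales and hence no loss.
\end{remark}

\end{document}
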